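# Exact Scaling Law for the Hierarchical Breakdown of the Bipolar Skin Effect in a Disordered Non-Hermitian Rashba Chain

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Numerical work suggests that disorder destroys the bipolar skin effect of a non-Hermitian Rashba chain before Anderson localization sets in. We solve this problem for weak spin-orbit coupling $\alpha$ and weak spin-selective gain and loss $\Gamma$. Both couplings break the $Z_2$ symmetry, and they compete through the single variable $\tau=\Gamma\ln(1/\alpha)$. We prove exact formulas for the number of skin modes, their spin accumulation and the density of states. For small $\tau$ the skin effect collapses at $W_c^{\rm topo}\propto\tau^{1/4}$, with an explicit constant, while the Anderson threshold $W_c^{\rm loc}$ stays of order one. Edge accumulation and spin separation vanish together, so the intermediate phase is not a skin phase. It is distinguished by a complex spectral loop that persists under open boundaries.

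## I. INTRODUCTION

Non-reciprocal hopping can drive an extensive number of eigenstates to the boundary of a lattice [1,2]. In a scalar chain, this skin effect survives disorder at those energies where the non-reciprocity exceeds the Anderson Lyapunov exponent [1,3]. With spin, the symmetry class AII$^\dagger$ supports a $Z_2$ skin effect, in which opposite spins collect at opposite edges [4,5].

Real systems have this symmetry only approximately. Arbitrarily weak mixing of the two channels can reorganize a clean chain [6,7], and symmetry on average gives no protection [8]. Tozar [9] studied a disordered Rashba chain numerically and reported three phases: a $Z_2$-protected bipolar skin phase, a "trivial skin phase" without spin separation, and an Anderson phase. Later studies of coupled disordered chains also locate their phase boundaries numerically [10,11]. The most general theory, due to Sun and Hu [12], expresses spectra and skin modes through Lyapunov exponents, which then have to be computed. To our knowledge, no threshold or order parameter has been derived for the chain of Ref. [9].

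Here we derive them in the weak-coupling limit, and prove that the breakdown is hierarchical. The mechanism and the intermediate phase both differ from those proposed in Ref. [9]. Our method reduces the edge states to ground states of a random-field Ising chain. The inverse-logarithmic Lyapunov exponent of that chain is due to Derrida and Hilhorst [13]; see Refs. [14,15] for proofs and Refs. [16,17] for its continuum theory. Those results do not cover our complex $4\times4$ transfer matrices, in which spin-flip amplitudes can interfere destructively. We exclude such cancellations and then determine the eigenvectors as well as the exponents.

## II. Model and Symmetry

We take the Hamiltonian of Ref. [9] with unit hopping,

$$(H\psi)_n=T_R\psi_{n+1}+T_L\psi_{n-1}+(W_n+i\Gamma s_z)\psi_n,\qquad \psi_0=\psi_{L+1}=0,$$

$$T_R=(1-i\alpha s_y)e^{\gamma s_z},\qquad T_L=(1+i\alpha s_y)e^{-\gamma s_z}.$$

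Here $\alpha,\Gamma,\gamma>0$, and the $W_n$ are independent and uniform on $[-W/2,W/2]$.

The AII$^\dagger$ relation $s_yH^Ts_y=H$ holds at $\alpha=\Gamma=0$. The term $\Gamma$ violates it. Contrary to the assignment in Ref. [9], so does the Rashba term, because $s_yT_L^Ts_y=e^{\gamma s_z}(1-i\alpha s_y)\neq T_R$. What remains is a statistical mirror symmetry: $\psi_n\mapsto s_x\bar\psi_{L+1-n}$ sends $E$ to $\bar E$ and reverses the disorder sequence. The two edges therefore carry equal weight and opposite spin, and we study the left one.

The biorthogonal density used in Ref. [9] is invariant under $\psi_n\mapsto e^{cn}\psi_n$, which can move all states to either edge. We therefore measure accumulation with normalized right eigenvectors $\psi_\nu$, one for each of the $2L$ eigenvalues $E_\nu$:

$$\left.\begin{matrix}N\\P\end{matrix}\right\}=\lim_{R\to\infty}\lim_{L\to\infty}\frac1L\,\mathbb E\sum_\nu\sum_{n\le R}\Big(|\psi_{\nu\uparrow}(n)|^2\pm|\psi_{\nu\downarrow}(n)|^2\Big).$$

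The results hold for any choice of limit points. Perfect spin separation of all states gives $N=P=1$.

The transfer matrices act on $\Psi_n=(\psi_{n+1},\psi_n)$. We write $\Psi_k=M_{j,k}\Psi_j$, and denote their Lyapunov exponents by $\kappa_1\ge\dots\ge\kappa_4$. The mirror symmetry gives $\kappa_3(E)=-\kappa_2(\bar E)$.

Our answers involve only the scalar Anderson chain

$$\chi_{n+1}+\chi_{n-1}=(z-W_n)\chi_n,\qquad \chi_0=0,\quad\chi_1=1,$$

through

$$\lambda(z)=\lim_{n\to\infty}\tfrac1n\mathbb E\ln|\chi_n|,\qquad \sigma^2(z)=\lim_{n\to\infty}\tfrac1n\operatorname{Var}\ln|\chi_n|.$$

Let $y=\operatorname{Im}E$. The upper half of the Hatano–Nelson loop and its density of states [3] are

$$\mathcal C=\{E:\ y>0,\ \lambda(E)=\gamma\},\qquad d\omega=\pi^{-1}|\nabla\lambda|\,|dE|.$$

We assume throughout:

**(G)** The set of real $E$ with $\lambda(E)=\gamma$ has Lebesgue measure zero.

Level sets are disjoint, so for each $W$ this excludes at most countably many $\gamma$. For given $\gamma$ it holds at all small $W$, since the set then consists of two points outside the spectrum.

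## III. RESULTS

### A. Global Phase Diagram and Scaling Functions

After the thermodynamic limit, we take the *scaling limit*

$$\alpha,\Gamma\to0,\qquad \ell=\ln(1/\alpha),\qquad \Gamma\ell\to\tau\in[0,\infty),$$

at fixed $W,\gamma>0$. Define

$$u=\frac{\ell\,[\lambda(E)-\gamma]}{\sigma^2(E)},\qquad x(E)=\frac{\tau\,\partial_y\lambda(E)}{\sigma^2(E)},\qquad g(u)=u\coth u .$$

The variable $u$ measures the distance from the loop, and $x$ compares gain and loss with disorder fluctuations.

The spin of an edge state is fixed by a variational problem. Let $B$ be standard Brownian motion. For a step function $\varsigma:[0,T]\to\{\pm1\}$, set

$$\mathcal A=\int_0^T\varsigma(r)\,(u\,dr+dB_r)-xT-\#\{\text{flips of }\varsigma\}.\tag{1}$$

Maximize over $T\ge0$ and over $\varsigma$ starting from $+1$, allowing flips at the endpoints. When $g(u)<x$, let $m(u,x)$ be the mean final spin of the maximizer. Put

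$$\mathcal N(x)=\frac12\int_{g(u)<x}g''(u)\,du,\qquad \mathcal P(x)=\frac12\int_{g(u)<x}g''(u)\,m(u,x)\,du.$$

**Theorem 1.** *In the scaling limit,*

$$N\to\int_{\mathcal C}\mathcal N(x(E))\,d\omega,\qquad P\to\int_{\mathcal C}\mathcal P(x(E))\,d\omega.\tag{2}$$

*Both scaling functions vanish for $x\le1$, are strictly positive for $x>1$, and tend to $1$ as $x\to\infty$. Near $\mathcal C$ and its complex conjugate, the open-boundary density of states and the central exponents obey*

$$d\mu\to\tfrac12g''(u)\,du\,d\omega,\qquad \ell\kappa_2\to\sigma^2[g(u)-x],\qquad \ell\kappa_3\to-\sigma^2[g(u)+x].\tag{3}$$

The scaling functions contain no parameter of the model. Explicitly, for $x>1$,

$$\mathcal N(x)=\coth u_x-\frac{u_x}{\sinh^2u_x},\qquad u_x\coth u_x=x,\quad u_x>0,$$

so $\mathcal N\simeq2\sqrt{(x-1)/3}$ near threshold.

### B. Hierarchical Breakdown and Microscopic Mechanism

Set

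$$\tau_c(W)=\inf_{E\in\mathcal C}\frac{\sigma^2(E)}{\partial_y\lambda(E)},$$

with $\tau_c=\infty$ if $\mathcal C$ is empty. By Theorem 1, the limiting order parameters satisfy

$$N>0\iff P>0\iff\tau>\tau_c(W).\tag{4}$$

A skin phase without spin separation is therefore impossible in this limit. Define

$$W_c^{\rm topo}=\sup\{W:\tau_c(W)<\tau\},\qquad W_c^{\rm loc}=\inf\{W:\min_{E\in\mathbb R}\lambda(E)\ge\gamma\}.$$

**Theorem 2.** *The threshold $W_c^{\rm loc}$ lies in $(0,2e^{1+\gamma}]$ and does not depend on $\tau$. As $\tau\downarrow0$,*

$$W_c^{\rm topo}=(1+o(1))\left[5760\cosh^3\!\gamma\;\frac{e^{4\gamma}-1}{e^{4\gamma}+4}\;\tau\right]^{1/4}.\tag{5}$$

*The limiting $N$ and $P$ are positive for all $W<(1-o(1))W_c^{\rm topo}$ and vanish for all $W>W_c^{\rm topo}$. In particular, $0<W_c^{\rm topo}<W_c^{\rm loc}$ for every sufficiently small $\tau>0$.*

The three phases are as follows.

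| Phase | Edges | Limiting spectrum | Central exponents |
|---|---|---|---|
| Bipolar skin, $\tau>\tau_c(W)$ | $N,P>0$ | Contains a complex loop | Equal signs on part of the loop |
| Intermediate, $W_c^{\rm topo}<W<W_c^{\rm loc}$ | $N=P=0$ | A fraction $\omega(\mathcal C)>0$ lies on the loop | Opposite signs, of order $1/\ell$ on the loop |
| Anderson, $\min\lambda>\gamma$ | $N=P=0$ | Real | Opposite signs, of order one |

Equation (1) shows the mechanism. Near the loop, a disorder fluctuation that attenuates one spin channel amplifies the other. A spin flip costs a factor $e^{-\ell}$, and a fluctuation over about $\ell^2/\sigma^2$ sites repays it. By flipping at the best positions, a wave grows at the rate $\sigma^2g(u)/\ell$. Gain and loss oppose this with a decay rate $\Gamma\partial_y\lambda$. An edge state exists when the decay wins.

## IV. DISCUSSION

The skin effect in this chain is stabilized by gain and loss against a symmetry-breaking spin-orbit term. At fixed disorder, Eq. (4) puts the critical coupling at $\ln(1/\alpha)\simeq\tau_c(W)/\Gamma$. Spin mixing that is exponentially small in $1/\Gamma$ is enough to remove the effect.

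The Rashba form of the mixing is not essential. Both theorems hold unchanged if it is replaced by a Zeeman term $\alpha s_x$. The mixing enters the proofs only through the mirror symmetry and Lemmas 1 and 2, and we check the Zeeman case after each lemma.

Our results have two limitations. They are asymptotic, so they do not decide the phase diagram at the coupling $\alpha=0.4$ simulated in Ref. [9]. Outside the skin phase we determine the edge weight, spectrum and Lyapunov exponents, but do not prove bulk localization of individual eigenvectors.

*Experimental Realization.* Circuits with two nodes per site, as proposed in Ref. [9], allow $\alpha$ and $\Gamma$ to be tuned separately. For chains much longer than $\ell^2/\sigma^2$, Eq. (2) predicts that edge weights at different weak couplings collapse onto one function of $\Gamma\ln(1/\alpha)$.

## V. CONCLUSIONS

We have obtained the weak-coupling phase diagram of the disordered non-Hermitian Rashba chain, with exact order parameters. For small $\tau$, the bipolar skin effect ends at the threshold (5), strictly before the complex spectrum collapses onto the real axis. Between the two thresholds, the spectral loop survives without edge accumulation.

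## Appendix: Methods and Proofs

### A. Standard Tools

Constants $c,C$ may change from line to line. We write $a\asymp b$ when $c\le a/b\le C$.

**(T1) Continuity.** The Lyapunov exponents of an i.i.d. product with compactly supported law in $GL(d)$ are continuous when the laws converge weakly and their supports converge in the Hausdorff metric [18]. Hence $\lambda$ and the $\kappa_j$ are jointly continuous in all parameters.

**(T2) Remez inequality.** A polynomial $p$ of bounded degree in boundedly many $W_n$ satisfies $\mathbb P(|p|\le\epsilon\max|p|)\le C\epsilon^c$ [19].

**(T3) Thouless and Wegner bounds.** We have $\lambda(z)=\int\ln|z-t|\,\rho(t)\,dt$ with $\rho\le1/W$ [20]. Thus $0<\partial_y\lambda\le\pi/W$ for $y>0$, and $\lambda\ge\ln(W/2e)$.

**(T4) Non-real energies.** On compact subsets of $\mathbb C\setminus\mathbb R$, the Möbius recursion for $\chi_{n+1}/\chi_n$ is a uniform contraction in the hyperbolic metric. So $\chi$ grows and the Weyl solution $\tilde\chi$ decays, uniformly exponentially and in uniformly transverse directions. Their successive ratios are $\asymp1$ in modulus.

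The usual martingale decomposition gives $\ln|\chi_{n+1}|=n\lambda+\mathcal M_n+O(1)$. The increments of $\mathcal M_n$ are bounded and Lipschitz in $z$. Azuma's inequality and the functional central limit theorem, with continuous variance $\sigma^2$, therefore hold uniformly conditional on the past [21]. Section F shows independently that $\sigma^2>0$ on $\mathcal C$.

**(T5) Domination.** At $\alpha=0$, the sequences $e^{\gamma n}\psi^\uparrow_n$ and $e^{-\gamma n}\psi^\downarrow_n$ solve the scalar equation at $E-i\Gamma$ and $E+i\Gamma$. Call the corresponding Dirichlet solutions $\chi^\uparrow,\chi^\downarrow$. For $E$ in a compact subset of $\mathbb C\setminus\mathbb R$ and small $\Gamma$, the growing down-spin solution uniformly dominates the other three.

A dominated splitting persists under perturbation and moves by $O(\alpha)$, because its graph transform is a uniform contraction. Thus $\mathbb C^4=\mathcal E^u_n\oplus\mathcal E^s_n$, with dimensions $1$ and $3$. The top exponent on $\mathcal E^s$ is $\kappa_2$, and

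$$\kappa_1=\gamma+\lambda(E+i\Gamma)+O(\alpha).\tag{6}$$

### B. From Lyapunov Exponents to Edge Weight

Let $\hat M=\wedge^2M$, and let $e$ be the unit bivector of the Dirichlet plane $\{\psi_0=0\}$.

**Lemma 1.** *For some $k$ and every $E$, the bivectors $\hat M_{0,k}e$ span $\wedge^2\mathbb C^4$ as $W_1,\dots,W_k$ vary.*

*Proof.* The dependence on $z_n=E-W_n$ is polynomial, so we may let the $z_n$ range over $\mathbb C$. Taking the leading coefficient in $z_1$ shows that the spans increase with $k$. It suffices to exclude a linear relation valid for every $k\ge1$.

Put $J=i\Gamma s_z$. For the matrix Dirichlet solution, $R_n=T_R\psi_{n+1}\psi_n^{-1}$ satisfies

$$R_1=z_1-J,\qquad R_n=z_n-J-T_LR_{n-1}^{-1}T_R.$$

A linear relation has the form $a+\operatorname{tr}(QR_n)+b\det R_n=0$. Varying $z_n$ gives $b=0$ and $\operatorname{tr}Q=0$. The case $n=1$ gives $a=\operatorname{tr}(QJ)$.

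The recursion then gives $\operatorname{tr}(Q'\operatorname{adj}R_{n-1})=0$, where $Q'=T_RQT_L$. Thus $\operatorname{adj}Q'$ defines a relation with $a=0$. It is therefore traceless and equal to $-Q'$. Repeating the argument, every iterate $Q',Q'',\dots$ is traceless and has zero trace against $J$. All iterates are thus off-diagonal.

Conjugation by $1-i\alpha s_y$ rotates $s_x$ out of the $xy$ plane. Hence an off-diagonal matrix with off-diagonal image is proportional to $e^{-\gamma s_z}s_y$. Its image is proportional to $e^{\gamma s_z}s_y$, which is not of that form. So $Q'=0$, and the relation is trivial. ∎

For Zeeman mixing, $J=i\Gamma s_z+\alpha s_x$, and the iteration is conjugation by $e^{\gamma s_z}$. The iterates span a sum of its eigenlines $s_z,s_+,s_-$. None of these has zero trace against $J$, so again $Q'=0$.

The next proposition is a rigorous form, for this model, of the criterion of Ref. [12].

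**Proposition 1.** *Fix $\alpha,\Gamma>0$, and let $\varphi\ge0$ be continuous.*

*(i) Almost surely, $L^{-1}\sum_\nu\delta_{E_\nu}\to\mu=(2\pi)^{-1}\nabla^2(\kappa_1+\kappa_2)$. For each $E$, the bivector $\hat M_{0,n}e$ almost surely grows at rate $\kappa_1+\kappa_2$.*

*(ii) For every $R$, almost surely,*

$$\limsup_{L\to\infty}\frac1L\sum_\nu\varphi(E_\nu)\sum_{n\le R}|\psi_\nu(n)|^2\le\int_{\kappa_2\le0}\varphi\,d\mu.$$

*(iii) Let $K\subset\{\kappa_2<0\}$ be compact, with (T5) valid on $K$. Let $\phi_E$ be the normalized half-line solution with $\Psi_0\in\mathcal E_0^s$ and $\psi_0=0$. Almost surely, eigenvectors with $E_\nu\in K$ approach $\phi_{E_\nu}$ in norm, uniformly and up to a phase.*

*Proof.* (i) We have $\det(E-H)=(\det T_R)^L\langle e^*,\hat M_{0,L}e\rangle$, where $e^*$ extracts the minor $\det\psi_{L+1}$. Apply Lemma 1 at the left end and its mirror image at the right end. As a polynomial in the first and last $k$ potentials, this matrix element has maximum $\asymp\|\hat M_{k,L-k}\|$.

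By (T2) and Borel–Cantelli, it almost surely grows at rate $\kappa_1+\kappa_2$, and so does $\hat M_{0,L}e$. By Fubini, the subharmonic functions $L^{-1}\ln|\det(E-H)|$ almost surely converge almost everywhere. They are locally uniformly bounded above, so they converge in $L^1_{\rm loc}$ [22]. Taking Laplacians proves (i).

(ii) Let $S_\epsilon$ be the closed set of energies having a half-line Dirichlet solution of norm at most $1$ and weight at least $\epsilon$ on $[1,R]$. By compactness, eigenvalues whose eigenvectors have that much weight eventually lie in any neighborhood of $S_\epsilon$. The upper limit is therefore at most $C\epsilon+\int_{S_\epsilon}\varphi\,d\mu$.

If $E\in S_\epsilon$, the Dirichlet plane contains a bounded solution, so $\hat M_{0,n}e$ grows at rate at most $\kappa_1$. By (i), this has probability zero when $\kappa_2(E)>0$. Since $\mu$ is deterministic, Fubini gives $\mu(S_\epsilon\cap\{\kappa_2>0\})=0$ almost surely. Let $\epsilon\to0$.

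(iii) Each point of $K$ has a neighborhood $O$ and an integer $k$ with $\mathbb E\sup_O\ln\|M_{0,k}|_{\mathcal E^s}\|<0$. The ergodic theorem and a finite cover give $\|M_{0,n}|_{\mathcal E^s}\|\le Ce^{-cn}$ on $K$, with random $C$.

Split the unit initial vector of an eigenstate as $\Psi^s+\Psi^u$. The line $\mathcal E^u_L$ is uniformly transverse to $\{\psi_{L+1}=0\}$. The right boundary condition thus forces

$$\|M_{0,L}\Psi^u\|\le C\|M_{0,L}\Psi^s\|\le Ce^{-cL}.$$

Since $\mathcal E^u$ expands uniformly, the unstable part is exponentially small along the entire chain. Finally, the Dirichlet plane is uniformly transverse to $\mathcal E_0^s$, so their intersection is a line that depends continuously on $E$. This proves (iii). ∎

### C. Reduction to a Random-Field Ising Chain

In Sections C and D we follow any sequence in the scaling limit along which $u$ converges and $E$ tends to a non-real point of $\{\lambda=\gamma\}$.

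At $\alpha=0$, two directions dominate $\wedge^2\mathbb C^4$. Direction 1 is the wedge of the growing up-spin and down-spin solutions. Direction 2 is the down-spin plane. Under $e^{-2\gamma n}\hat M_{0,n}$, their logarithmic gains are

$$Y^1_n=\ln|\chi^\uparrow_{n+1}\chi^\downarrow_{n+1}|-2\gamma n,\qquad Y^2_n=0.$$

Under $\hat M$ these two directions grow uniformly exponentially, while the other four grow by at most $Ce^{C\Gamma k}$ over $k$ sites.

For $\alpha>0$, let $\mathcal U_n$ be the image under $\hat M_{0,n}$ of the span of the two initial directions. Let $\mathcal S_n$ be the dominated four-dimensional bundle. As in (T5), both are within $O(\alpha)$ of their unperturbed values. The space $\mathcal U_n$ depends only on sites $\le n$, and $\mathcal S_n$ only on sites $>n$.

Projecting the unperturbed bases gives a basis $e_s(n)$ of $\mathcal U_n$ and a basis $f_s(n)$ of the annihilator of $\mathcal S_n$. These inherit the same dependence on sites. They satisfy $|\langle f_s,e_s\rangle|\asymp1$, and the cross pairings are $O(\alpha)$. We normalize $e_s$ so that one step in $\mathcal U$ is diagonal up to $O(\alpha)$, with diagonal moduli $\exp(Y^s_n-Y^s_{n-1})$.

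**Lemma 2 (no cancellation).** *Let $v=\sum_s v^se_s(j)$ and $f=\sum_s f^sf_s(j+3)$. As a polynomial in $W_{j+1},W_{j+2},W_{j+3}$, the amplitude $p=\langle f,\hat M_{j,j+3}v\rangle$ satisfies*

$$\max|p|\ge c\big(|f^1v^1|+|f^2v^2|+\alpha|f^1v^2|+\alpha|f^2v^1|\big).$$

*Proof.* Shift $j$ to $0$. Write $p=\sum c_{rs}p_{rs}$, with $c_{ss}=f^sv^s$ and $c_{rs}=\alpha f^rv^s$ for $r\ne s$. The polynomials $p_{rs}$ are uniformly bounded.

If the claim fails, normalize $\sum|c_{rs}|=1$ and pass to a subsequence with $\alpha,\Gamma\to0$. This gives a nontrivial linear relation among the limits of the $p_{rs}$. Since $c_{12}c_{21}=\alpha^2c_{11}c_{22}$, at least one off-diagonal coefficient vanishes in the limit.

In that limit, $p_{22}$ is a nonzero constant. The polynomial $p_{11}$ is proportional to the square of the Wronskian of $\chi$ and $\tilde\chi$. It is thus a nonzero quadratic form in $(\chi_3,\chi_4)$. The incoming data $(\chi_0,\chi_1)$ are fixed, with $\chi_1\neq0$.

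To find $p_{21}$, put $\psi^\uparrow_n=e^{-\gamma n}a_n$, $\psi^\downarrow_n=e^{\gamma n}b_n$ and $q=e^{-2\gamma}$. The down-spin equation is

$$b_{n+1}+b_{n-1}=(E+i\Gamma-W_n)b_n-\alpha q^n(a_{n+1}-a_{n-1}).$$

The component along direction 2 is the Wronskian of the down-spin parts of the two solutions. Its first-order change is proportional to

$$\sum_{n=1}^3q^n\chi_n(\chi_{n+1}-\chi_{n-1})=q(1-q)\chi_2(\chi_1+q\chi_3)+q^3\chi_3\chi_4-q\chi_0\chi_1.\tag{7}$$

The $O(\alpha)$ corrections to $e_1$ and $f_2$ add only a constant and a quadratic form in $(\chi_3,\chi_4)$.

Now $\chi_2,\chi_3,\chi_4$ are algebraically independent functions of $W_1,W_2,W_3$, and (7) depends on $\chi_2$. So $p_{21}$ is not a combination of $p_{11}$ and $p_{22}$. Reflecting the chain and exchanging spins gives the same statement for $p_{12}$. As $p_{11}$ and $p_{22}$ are independent, the relation cannot exist. ∎

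For Zeeman mixing, (7) becomes $\sum_{n=1}^3q^n\chi_n^2$, which also depends on $\chi_2$.

Write $v_n=e^{-2\gamma n}\hat M_{0,n}e=\sum_sv_n^se_s(n)$, and define

$$F^s_n=\ln\big(|v^s_n|+\alpha\|v_n\|\big).$$

With $\bar s=3-s$, we have $F^s_n\ge F^{\bar s}_n-\ell-C$. Initially $(F^1_0,F^2_0)=(0,-\ell)+O(1)$.

Divide the chain into cells $(j,k]$ of length $\lfloor\ell^{7/4}\rfloor$, and put $\eta=\ell^{15/16}$. By Azuma's inequality, $Y^1$ oscillates by at most $\eta$ in a cell, except with probability $e^{-c\ell^{1/8}}$. On this event, expansion in $\alpha$ shows that the propagator in $\mathcal U$ differs from its diagonal value by at most $\alpha e^{3\eta}$. Therefore, for $j<n\le k$,

$$F^s_n\le Y^s_n-Y^s_j+\max\{F^s_j,\;F^{\bar s}_j-\ell+C\eta\}+C.\tag{8}$$

For the converse, pull $f_s(k)$ back to site $j+3$ with the normalized propagator. The resulting covector $f$ depends only on sites $>j+3$, while $v_j$ depends only on sites $\le j$. On the same event, $|f^s|\asymp\exp(Y^s_k-Y^s_j)$.

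Apply Lemma 2 and (T2) conditional on all sites except $j+1,j+2,j+3$. Since $|\langle f_s(k),v_k\rangle|\le Ce^{F^s_k}$, we obtain

$$F^s_k\ge F^s_j+Y^s_k-Y^s_j-\sqrt\ell,\tag{9}$$

outside an additional event of probability $e^{-c\sqrt\ell}$.

Set $n=r\ell^2/\sigma^2$ with $r\le T$. There are $O(\ell^{1/4})$ cells, so the accumulated errors are $o(\ell)$. Iterating (8) and (9) bounds $F^s/\ell$ on both sides by the same optimization problem, with flip cost $1+o(1)$. In that problem one maximizes, over label paths ending in $s$, the initial value plus the gains $Y^{\rm label}/\ell$ minus the cost of flips.

By (T4), $Y^1/\ell$ converges in law to $2(ur+B_r)$. Let $h$ be the Hölder-$\frac14$ seminorm of the rescaled path on $[0,T]$. Kolmogorov's criterion bounds its moments uniformly. A stretch of duration $\Delta$ gains at most $h\Delta^{1/4}\le\frac14+Ch^4\Delta$. Both the optimal gain and the number of optimal flips are therefore at most $C(1+Th^4)$.

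It follows that $F^s/\ell$ converges, in law and in moments, to the Brownian optimum $\mathcal F^s$ with unit flip cost. Exceptional events do not affect the moments, because one step changes $F^s$ by $O(1)$. All these estimates hold uniformly conditional on the past, from any starting site.

**Proposition 2.** $\ \ell(\kappa_1+\kappa_2-2\gamma)\to\sigma^2[u+g(u)]$.

*Proof.* The limit satisfies $|\mathcal F^1-\mathcal F^2|\le1$. Each $\mathcal F^s$, less its own gain, is nondecreasing and increases only when $\mathcal F^s=\mathcal F^{\bar s}-1$. Thus $\mathcal F^1-\mathcal F^2$ is the process $2(ur+B_r)$ reflected in $[-1,1]$, and $\mathcal F^2$ grows by the regulator at $+1$.

The stationary density is $ue^{ut}/(2\sinh u)$. The mean rate of the regulator is half the variance times the boundary density [23], namely

$$\frac{ue^u}{\sinh u}=u+g(u).$$

Changing the initial difference changes the gain by $O(1)$. Hence the conditional mean increment of $\ln\|v_n\|$ over $T\ell^2/\sigma^2$ sites is

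$$\ell\,\big[(u+g(u))T+O(1)\big].\tag{10}$$

The $O(1)$ is uniform in $T$ once $\ell$ is large enough for that $T$. Sum over successive blocks, use Proposition 1(i), and let $T\to\infty$. ∎

Equation (6) gives $\ell(\kappa_1-2\gamma)\to\sigma^2(u+x)$. Subtraction and the mirror symmetry prove both exponent formulas in (3).

### D. Spin of the Edge States

Assume $g(u)<x$. Let $G_{ab}$ be the supremum of (1) with initial spin $a$ and final spin $b$. The optimum at fixed $T$ has asymptotic slope $g(u)-x<0$, so these suprema are attained.

The overall maximizer is almost surely unique, by the standard argument for Gaussian maxima [24]. Indeed, the maximum is convex under $B\to B+\epsilon f$ for a smooth Cameron–Martin direction $f$. It is therefore almost surely differentiable at $\epsilon=0$. A countable dense family of $f$ shows that all maximizers share the function $\varsigma\mathbf 1_{[0,T]}$. Terminal flips are never optimal, so they share the final spin. Thus $G_{++}\ne G_{+-}$ almost surely, and

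$$m(u,x)=\mathbb E\operatorname{sgn}(G_{++}-G_{+-}).$$

**Proposition 3.** $\ \mathbb E\langle\phi_E,s_z\phi_E\rangle\to m(u,x)$.

*Proof.* Let $\xi_n$ be a unit covector annihilating $\mathcal E^s_n$. Contracting $\xi_0$ with $e$ gives an initial vector $\Phi_0$ of the edge solution, with norm $\asymp1$. Invariance of $\mathcal E^s$ gives

$$\iota_{\xi_n}v_n=\Lambda_n\Phi_n,\qquad \ln|\Lambda_n|=\ln|\chi^\downarrow_{n+1}|-\gamma n+O(1+\alpha n).$$

Up to $O(\alpha)$, this contraction maps $e_1$ to a pure up-spin vector and $e_2$ to a pure down-spin vector, both of norm $\asymp1$. Hence

$$\|\Phi_n^\uparrow\|+\alpha\|\Phi_n\|\asymp e^{F^1_n}/|\Lambda_n|,\qquad \|\Phi_n^\downarrow\|+\alpha\|\Phi_n\|\asymp e^{F^2_n}/|\Lambda_n|.$$

Moreover, $\ell^{-1}\ln|\Lambda_n|$ converges to $(u+x)r+B_r$, with the same $B$ as in Section C. Subtracting it from the gains in Section C produces exactly the action (1).

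It remains to control large $r$. By (10), for a large fixed $T$, the increment of $\ln\|v_n\|-\ln|\chi^\downarrow_{n+1}|+\gamma n$ over one block has conditional mean at most $-\ell$. Its maximum in the block has conditional second moment $O(\ell^2)$. The martingale maximal inequality then gives, with probability $1-O(1/i_0)$, that $\ln\|\Phi_n\|\le-i\ell/2$ throughout block $i$ for every $i\ge i_0$.

Distant blocks are therefore negligible. Each block has only $O(\ell^2)$ sites, so the sum over sites is governed by its largest term on the scale $e^{\ell}$. The logarithms of the two total weights, regularized as above and divided by $2\ell$, converge jointly in law to $(G_{++},G_{+-})$. Since these differ almost surely, the larger spin component carries asymptotically all the weight. ∎

### E. Proof of Theorem 1

By (T1), $\kappa_1+\kappa_2\to2\max(\lambda,\gamma)$ and $\kappa_2\to|\lambda-\gamma|$, locally uniformly. Thus $\mu\to\mu_0=\pi^{-1}\nabla^2\max(\lambda,\gamma)$. By Proposition 1(ii), only neighborhoods of $\{\lambda=\gamma\}$ can contribute to $N$ and $P$.

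Off the real axis, $\mu_0$ equals $\omega$ on $\mathcal C$ and on its conjugate. On the real axis it is absolutely continuous, because $|\partial_y\lambda|\le\pi/W$. By (G), the real part of the level set has no mass.

Near a compact arc, let $\theta$ be the harmonic conjugate of $\lambda$, so that $d\omega=d\theta/\pi$. Put $\delta=\ell(\lambda-\gamma)$ and $\Theta=\ell(\kappa_1+\kappa_2-2\gamma)$. Conformal invariance gives

$$d\mu=\frac1{2\pi}\big(\partial_\delta^2+\ell^{-2}\partial_\theta^2\big)\Theta\;d\delta\,d\theta .$$

Proposition 2 holds along every sequence, so $\Theta\to\delta+\sigma^2g(\delta/\sigma^2)$ locally uniformly. This proves the density formula in (3). Since $\frac12\int g''=1$, no mass escapes to $|u|=\infty$.

The set $\{g(u)=x\}$ has zero limiting mass. Choose a continuous cutoff $0\le\varphi\le1$, compactly supported in $\{g(u)<x\}$ and capturing nearly all of its mass. This region lies in the upper half-plane. Apply Proposition 1(iii) and Proposition 3 to $\varphi$, and Proposition 1(ii) to $1-\varphi$. This proves (2).

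The stated properties of $\mathcal N$ follow from $g''>0$, $g(0)=1$ and $g'(\infty)=1$. For $\mathcal P$, the symmetry $(u,B,\varsigma)\to(-u,-B,-\varsigma)$ gives

$$m(u,x)+m(-u,x)=\mathbb E\big[\operatorname{sgn}(G_{++}-G_{+-})+\operatorname{sgn}(G_{--}-G_{-+})\big].\tag{11}$$

Take a path from $+$ to $-$ and one from $-$ to $+$. They meet at a flip of the shorter path, since a path occupies both states at a flip. Exchanging their remainders shows that

$$G_{++}+G_{--}\ge G_{+-}+G_{-+}.$$

There are no ties, so the bracket in (11) is nonnegative.

For large $T_0$, the following two independent events have positive probability. First, $|ur+B_r|<1/10$ on $[0,T_0]$. Second, no path starting at $T_0$ gains more than $xT_0-1$. On their intersection, every path containing a flip has negative action, whereas $G_{++},G_{--}\ge0$. The bracket then equals $2$. Since $g''$ is even, $\mathcal P(x)>0$ for $x>1$.

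Finally, $G_{+-}\to-1$ as $x\to\infty$ at fixed $u$. Hence $m\to1$ and $\mathcal P\to1$. ∎

### F. Proof of Theorem 2

By (T3), $\mathcal C$ is empty for $W\ge2e^{1+\gamma}$. By (T1), it is nonempty for small $W$. This bounds $W_c^{\rm loc}$. We next estimate $\tau_c$ in two ranges.

*Disorder bounded away from zero.* We show that $\sigma^2\ge c>0$ on $\mathcal C$, uniformly up to the real axis, for $W$ in a compact subset of $(0,\infty)$.

Let $A$ be the scalar transfer matrix across an interior block of $k$ sites. Varying two adjacent potentials makes the propagated vector span $\mathbb C^2$. Apply this on both sides of the block and use (T2). It follows that

$$\mathbb E\big[\ln|\chi_n|\;\big|\;\text{block}\big]=\ln\|A\|+\text{const}+O(1),\tag{12}$$

uniformly in $k$, $n$ and bounded $z$. Conditional expectations on disjoint blocks are independent. By Bessel's inequality, $k\sigma^2$ is at least the infimum of their variances.

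Take any $z$, possibly real, with $\lambda(z)=\gamma$. The clean exponent equals $\gamma$ only on an ellipse, so it differs from $\gamma$ for some constant potential $w\in(-W/2,W/2)$. For large fixed $k$, blocks near this constant configuration and typical blocks have values of $\ln\|A\|$ that differ by more than the error in (12) can absorb. Both sets have positive probability, and the separation persists for nearby $(z,W)$. Compactness gives $\sigma^2\ge c$, and (T3) gives $\tau_c\ge c'>0$.

*Weak disorder.* The curve $\mathcal C$ approaches $z=2\cosh(\gamma+ik)$, $0<k<\pi$, and stays away from the real spectrum. There the clean Green function is

$$\mathcal G_d=\frac{e^{-(\gamma+ik)|d|}}{2\sinh(\gamma+ik)}.$$

Since $\chi_{n+1}$ is the scalar characteristic polynomial, its random part expands, up to boundary terms, as

$$\ln|\chi_{n+1}|=\text{const}-\sum_jW_j\operatorname{Re}\mathcal G_0-\frac12\sum_{j,l}W_jW_l\operatorname{Re}\mathcal G_{j-l}^2+\cdots .$$

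The remainder has derivative $O(W^2)$ in each $W_j$. By the Efron–Stein inequality, its variance is $O(nW^6)$. The two displayed sums are uncorrelated. Using $\mathbb EW_j^2=W^2/12$ and $\operatorname{Var}W_j^2=W^4/180$, we get

$$\sigma=\left[\frac{W^2}{12}(\operatorname{Re}\mathcal G_0)^2+\frac{W^4}{720}(\operatorname{Re}\mathcal G_0^2)^2+\frac{W^4}{144}\sum_{d\ge1}(\operatorname{Re}\mathcal G_d^2)^2\right]^{1/2}+O(W^3).$$

The first term vanishes only on the imaginary axis. Since $\partial_y\lambda$ is bounded, the infimum defining $\tau_c$ is asymptotically attained at $z=2i\sinh\gamma$. At this point $\mathcal G_d^2$ is real, $|\mathcal G_d|=e^{-\gamma d}/(2\cosh\gamma)$, and $\partial_y\lambda\to1/(2\cosh\gamma)$. Therefore

$$\tau_c(W)=(1+o(1))\,\frac{W^4}{8\cosh^3\gamma}\left[\frac1{720}+\frac1{144(e^{4\gamma}-1)}\right].$$

For small $\tau$, the first estimate excludes $\tau_c(W)<\tau$ unless $W$ is small. Inverting the second estimate gives (5), and (4) gives the remaining assertions. ∎
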